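\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thm}{Theorem \ref{th:main}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{U_q(\g)}
\newcommand{\Ue}{U_q^+(\g)}
\newcommand{\Uf}{U_q^-(\g)}
\newcommand{\tB}{\widetilde B}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\qs}{q_{\mathrm s}}
\newcommand{\A}{\mathbf A}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\height}{\operatorname{ht}}
\renewcommand{\le}{\leqslant}
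\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title[Demazure crystals and extremal weight modules]
{Demazure crystals and Kashiwara's homomorphism onto extremal weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\la$ and $\mu$ be integral weights of a quantized affine algebra $\U$,
with $\la$ dominant. Kashiwara proved that the submodule
$\U(u_\la\otimes u_\mu)$ of $V(\la)\otimes V(\mu)$ maps onto the extremal
weight module $V(\la+\mu)$, compatibly with global bases.
His proof rests on the structure theory of level zero modules due to
Nakajima and Beck--Nakajima. We give a proof that uses only the general theory
of crystal bases. Its main step is a short induction comparing two
Demazure crystals inside $B(\infty)$.
\end{abstract}

\maketitle

\section{Introduction}

The extremal weight modules $V(\xi)$, introduced by Kashiwara (\cite{modified}),
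extend the family of integrable highest weight modules to arbitrary integral
weights $\xi$. Each is generated by an extremal vector $u_\xi$ and has a global
basis. In \cite{fund}, Kashiwara identified the crystals of the level zero
fundamental representations, with their $0$-arrows removed, with Demazure
crystals. He derived this from the following result (\cite[Theorem 3.3]{fund}).

\begin{thm}
Suppose that $\g$ is of affine type, and let $\la\in P^+$ and $\mu\in P$.
The assignment $u_\la\otimes u_\mu\mapsto u_{\la+\mu}$ extends in exactly one way
to a $\U$-linear map from the submodule $\U(u_\la\otimes u_\mu)$ of
$V(\la)\otimes V(\mu)$ to $V(\la+\mu)$. This map is compatible with global bases.
\end{thm}

The difficulty is that the crystal of $V(\la+\mu)$ may be disconnected when
$\la+\mu$ has level zero. Kashiwara handles the components not containing
$u_{\la+\mu}$ by means of a non-degenerate bilinear form on $V(\la+\mu)$.
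His deduction is brief, but the required property of the form is a theorem of
Nakajima and Beck--Nakajima (\cite{N,BN}). It is obtained from affine PBW bases,
Schur functions in imaginary root vectors, and an embedding of $V(\la+\mu)$ into a
tensor product of level zero fundamental modules. Recently Lee (\cite{Lee})
constructed a bilinear form on $V(\xi)$ in every symmetrizable type by
categorification. We know of no earlier proof of the theorem that avoids the form.

In this paper we prove the theorem without the form and without any structure
theory at level zero. The results on quantum groups that we quote
are the foundational ones listed in Section \ref{sec:review}, and they hold for
every symmetrizable Kac--Moody algebra. The key point is the implication
\[
pu_\mu=0\ \Longrightarrow\ pu_{\la+\mu}=0\qquad(p\in\Ue),
\]
which we prove in Section \ref{sec:dem} whenever $-\mu$ is conjugate to a dominant
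weight. The proof is an induction with two moves, a Kashiwara operator and a simple
reflection. The theorem follows in Section \ref{sec:ext}, because every component
of the crystal of $V(\la+\mu)$ meets the crystal of $\Ue u_{\la+\mu}$.

Several ideas come from earlier work. The reduction of the theorem to an inclusion
of crystals is that of \cite{fund}, and Lemma \ref{lem:C}, which we reprove, is
Kashiwara's (\cite[Lemma 2.5]{fund}; see also \cite[Theorem 2.2]{BW2}).
Simplifying a crystal element by ordinary and star operators in turn is a method
of \cite{modified,zero}, and our reflection move is a variant of Saito's
(\cite{S}). For finite-dimensional $\g$ and $q=1$, the implication above can be
read off from the presentation of Demazure modules by Joseph and Polo
(\cite{J,P}). What we add is the induction in Proposition \ref{prop:mono} and its
use in place of the bilinear form.

\section{Review of crystals and extremal weight modules}\label{sec:review}

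Our conventions are those of \cite{modified,fund}. Until Theorem \ref{th:main},
$\g$ is any symmetrizable Kac--Moody algebra.

\subsection{Notation}
The simple roots $\al_i$ and the simple coroots $h_i$ ($i\in I$) are linearly
independent. We write $P$ for the weight lattice, $P^+$ for the set of dominant
weights, $W$ for the Weyl group, and $\height$ for the height on
$Q_+=\sum_i\mathbb Z_{\ge0}\al_i$. The algebra $\U$ is defined over
$\mathbb Q(\qs)$, where $\qs$ is a suitable root of $q$, and
$\A=\mathbb Q[\qs,\qs^{-1}]$. The coproduct is given by
$e_i\mapsto e_i\otimes t_i^{-1}+1\otimes e_i$ and
$f_i\mapsto f_i\otimes1+t_i\otimes f_i$.

\subsection{Crystals}
In a tensor product of crystals, $\te_i$ acts on the first factor of
$b_1\otimes b_2$ if $\vphi_i(b_1)\ge\eps_i(b_2)$, and $\tf_i$ does so if
$\vphi_i(b_1)>\eps_i(b_2)$. Otherwise they act on the second factor. Also
\begin{align*}
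\eps_i(b_1\otimes b_2)&=\max\bigl(\eps_i(b_1),\,\eps_i(b_2)-\lan h_i,\wt b_1\ran\bigr),\\
\vphi_i(b_1\otimes b_2)&=\max\bigl(\vphi_i(b_1)+\lan h_i,\wt b_2\ran,\,\vphi_i(b_2)\bigr).
\end{align*}
The crystal $T_\xi=\{t_\xi\}$ has weight $\xi$ and $\eps_i=\vphi_i=-\infty$.

A crystal is \emph{regular} if its restriction to each $J\subset I$ of finite type
is a disjoint union of crystals of finite-dimensional irreducible modules.
In a regular crystal put $\tf_i^{\max}x=\tf_i^{\vphi_i(x)}x$. We recall from
\cite[\S3.2]{dem} (see also \cite[\S1]{Li}) that, in finite type,
\begin{equation}\label{eq:low}
\parbox{0.82\textwidth}{if $s_{i_1}\cdots s_{i_l}$ is a reduced expression of the
longest element, then $\tf_{i_1}^{\max}\cdots\tf_{i_l}^{\max}$ sends the whole
crystal of an irreducible finite-dimensional module to its lowest weight element.}
\end{equation}
The group $W$ acts on any regular crystal by operators $S_w$, with
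$S_{s_i}x=\tf_i^{\max}x$ when $\eps_i(x)=0$ (\cite[\S7]{modified}).
An element $x$ is \emph{extremal} if, for all $w$ and $i$, one of
$\eps_i(S_wx)$ and $\vphi_i(S_wx)$ vanishes.

Let $B(\infty)$ and $B(-\infty)$ be the crystals of $\Uf$ and $\Ue$. Their elements
$u_{\pm\infty}$ of weight $0$ have $\eps_i=\vphi_i=0$. For $b\in B(\infty)$ we have
$\eps_i(b)=\max\{k\,;\,\te_i^kb\ne0\}$, and only $u_\infty$ is killed by all the $\te_i$.
The anti-involution $*$ of $\U$ fixing the $e_i$ and $f_i$ induces weight-preserving
involutions of $B(\pm\infty)$. We write $\tf_i^*=*\circ\tf_i\circ*$,
$\eps_i^*=\eps_i\circ*$, and so on.

Let $B_i=\{b_i(k)\}_{k\in\mathbb Z}$ be the elementary crystal, in which
$\vphi_i(b_i(k))=k=-\eps_i(b_i(k))$ and $\te_ib_i(k)=b_i(k+1)$.
By \cite[Theorem 2.2.1]{dem}, there is a strict embedding
$B(\infty)\to B(\infty)\otimes B_i$ sending $(\tf_i^*)^kb$ to $b\otimes b_i(-k)$
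whenever $\eps_i^*(b)=0$ and $k\ge0$. The tensor product rule therefore gives,
for $b\in B(\infty)$,
\begin{gather}
\vphi_i(b)+\eps_i^*(b)\ge0,\label{eq:ineq}\\
\te_i(\tf_i^*)^kb=(\tf_i^*)^{k-1}b\quad
\text{if $\eps_i^*(b)=0$ and $k>\vphi_i(b)$.}\label{eq:peel}
\end{gather}

\subsection{Global bases}\label{sub:global}
We denote global basis vectors by $G(b)$, and put $G(0)=0$. In a module with a
global basis, $G(b)$ is the only bar-invariant vector that lies in both the $\A$-form
and the crystal lattice and has residue $b$ modulo $\qs$; this includes the
case $b=0$. A homomorphism is \emph{compatible with global bases} if it sends each
global basis vector to a global basis vector or to $0$, and no two of them have the
same non-zero image.

In $\Uf$ one has (\cite{quant}, \cite[14.3.2]{GL}):
\begin{equation}\label{eq:lead}
\text{$G(\tf_ib)$ occurs in $f_iG(b)$ with non-zero coefficient.}
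\end{equation}

For $\la\in P^+$, let $V(\la)$ be the irreducible module with highest weight vector
$u_\la$, and $B(\la)$ its crystal. If also $\xi\in P^+$, the homomorphism
$V(\la+\xi)\to V(\la)\otimes V(\xi)$ with $u_{\la+\xi}\mapsto u_\la\otimes u_\xi$
preserves crystal lattices and induces an embedding of crystals (\cite{quant}).

If $M$ is an integrable module with a global basis, then $V(\la)\otimes M$ has a global
basis by Lusztig's construction (\cite[27.3]{GL}, \cite{BW1}).
Its crystal base and $\A$-form are the tensor products of those of the factors, and
$\overline{u_\la\otimes v}=u_\la\otimes\bar v$. This is the basis meant in
Theorem \ref{th:main}.

\subsection{The modified algebra}\label{sub:mod}
The modified algebra $\bigoplus_{\xi\in P}\U a_\xi$ acts on weight modules, $a_\xi$
being the projection to weight $\xi$. It has a global basis, consisting of
bar-invariant elements of its $\A$-form and indexed by the regular crystal
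\[
\tB=\bigsqcup_{\xi\in P}\tB_\xi,\qquad
\tB_\xi=B(\infty)\otimes T_\xi\otimes B(-\infty).
\]
We need the following properties
(\cite[23.3, 25.2]{GL}, \cite[\S\S2--5]{modified}).
\begin{itemize}
\item[(a)]
$G(b\otimes t_\xi\otimes u_{-\infty})=G(b)a_\xi$ for $b\in B(\infty)$, and
$G(u_\infty\otimes t_\xi\otimes b)=G(b)a_\xi$ for $b\in B(-\infty)$.
\item[(b)]
The involution $*$ of $\tB$ is given by
\[
(b_1\otimes t_\xi\otimes b_2)^*=b_1^*\otimes t_{-\xi-\wt b_1-\wt b_2}\otimes b_2^*.
\]
The operators $\te_i^*,\tf_i^*$ commute with all $\te_j,\tf_j$. Where they do not vanish,
the former preserve $\eps_j,\vphi_j$ and the latter preserve $\eps_i^*,\vphi_i^*$.
\item[(c)]
For $\xi,\eta\in P^+$, the module $V(\xi)\otimes V(-\eta)$ is generated by the vector
$v=u_\xi\otimes u_{-\eta}$ of weight $\xi-\eta$, with defining relations
$f_i^{1+\lan h_i,\xi\ran}v=e_i^{1+\lan h_i,\eta\ran}v=0$.
Here $V(-\eta)$ is irreducible with lowest weight vector $u_{-\eta}$.
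The map $\U a_{\xi-\eta}\to V(\xi)\otimes V(-\eta)$ with $a_{\xi-\eta}\mapsto v$
is compatible with global bases, and it identifies $B(\xi)\otimes B(-\eta)$ with a
union of connected components of $\tB_{\xi-\eta}$.
\end{itemize}

\subsection{Extremal weight modules}\label{sub:ext}
A vector $v$ of weight $\xi$ in an integrable module is \emph{extremal} if there are
vectors $v_w$ ($w\in W$) with $v_1=v$ such that, whenever
$k=\lan h_i,w\xi\ran\ge0$, we have $e_iv_w=0$ and $f_i^{(k)}v_w=v_{s_iw}$.
For $\xi\in P$, let $V(\xi)$ be the universal integrable module generated by an
extremal vector $u_\xi$ of weight $\xi$. For $\pm\xi\in P^+$ this agrees with the
notation above.

By \cite[\S8.2]{modified}, $V(\xi)$ has a global basis containing $u_\xi$, and the map
$\U a_\xi\to V(\xi)$ with $a_\xi\mapsto u_\xi$ is compatible with global bases.
The crystal of $V(\xi)$ is
\begin{equation}\label{eq:B}
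B(\xi)=\{x\in\tB_\xi\,;\,G(x)u_\xi\ne0\}=\{x\in\tB_\xi\,;\,\text{$x^*$ is extremal}\}.
\end{equation}
It is a union of connected components of $\tB_\xi$, and $B(\xi)\simeq B(w\xi)$ for $w\in W$.
In particular, $B(\xi)$ is connected if $\xi$ or $-\xi$ belongs to $WP^+$.

\section{Demazure crystals}\label{sec:dem}

For $b\in B(\infty)$ and $\xi\in P$, abbreviate
$b\otimes t_\xi\otimes u_{-\infty}$ to $[b,\xi]$, and set
\[
D(\xi)=\{b\in B(\infty)\,;\,[b,\xi]\in B(\xi)\}.
\]
This is the Demazure crystal of $\Uf u_\xi$, viewed inside $B(\infty)$. It contains
$u_\infty$. By \S\ref{sub:mod}\,(a) and \S\ref{sub:ext},
\begin{equation}\label{eq:ann}
\text{the annihilator of $u_\xi$ in $\Uf$ has basis $\{G(b)\,;\,b\notin D(\xi)\}$.}
\end{equation}
Since the annihilator is a left ideal, \eqref{eq:lead} shows that the complement of
$D(\xi)$ is stable under the operators $\tf_i$ of $B(\infty)$. Equivalently,
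\begin{equation}\label{eq:stable}
\te_iD(\xi)\subset D(\xi)\cup\{0\}\quad\text{in $B(\infty)$.}
\end{equation}

Define $F_i\colon\tB\to\tB$ by $F_ix=(\tf_i^{\max}x^*)^*$. The two moves in our induction
are $\te_i$ and $F_i$.

\begin{lemma}\label{lem:moves}
Let $b\in B(\infty)$, $\xi\in P$ and $i\in I$, and put $m=-\lan h_i,\xi\ran$.
\begin{enumerate}
\item
If $\te_ib\ne0$ and $\vphi_i(b)\ge m$, then $\te_i[b,\xi]=[\te_ib,\xi]$, and
$b\in D(\xi)$ if and only if $\te_ib\in D(\xi)$.
\item
We have $\vphi_i^*([b,\xi])=\max(\eps_i^*(b)+m,0)$. If this number is positive and
$b\in D(\xi)$, then $\eps_i^*(b)=0$.
\item
If $\eps_i^*(b)=0$ and $m\ge0$, then $F_i[b,\xi]=[(\tf_i^*)^mb,s_i\xi]$, and
$b\in D(\xi)$ if and only if $(\tf_i^*)^mb\in D(s_i\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The formula holds because $\eps_i(t_\xi\otimes u_{-\infty})=m$. The equivalence holds
because $B(\xi)$ is a union of components.

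(ii) Applying the tensor product rule to $[b,\xi]^*=[b^*,-\xi-\wt b]$, we get
\[
\vphi_i^*([b,\xi])=\max(\eps_i^*(b)+m,0),\qquad
\eps_i^*([b,\xi])=\max(\eps_i^*(b),-m).
\]
If $b\in D(\xi)$, one of these two numbers is zero by \eqref{eq:B}.

(iii) The two numbers are now $m$ and $0$. Since $\tf_iu_{-\infty}=0$, each of the $m$
applications of $\tf_i$ to $[b,\xi]^*$ acts on the first factor. Thus
\[
S_{s_i}([b,\xi]^*)=\tf_i^{\max}([b,\xi]^*)
=[\tf_i^mb^*,-\xi-\wt b]=[(\tf_i^*)^mb,\xi+m\al_i]^*.
\]
Here $\xi+m\al_i=s_i\xi$. As the set of extremal elements is $W$-stable, the
equivalence follows from \eqref{eq:B}.
\end{proof}

\begin{lemma}\label{lem:X}
There are subsets $X_w\subset\tB$ $(w\in W)$, with $X_1=\tB$, such that for all $i$ and $w$:
\begin{enumerate}
\item $\te_iX_w\subset X_w\cup\{0\}$;
\item if $x\in X_w$ and $\vphi_i^*(x)>0$, then $s_iw>w$ and $F_ix\in X_{s_iw}$.
\end{enumerate}
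\end{lemma}

\begin{proof}
The $\tf_i^{\max}$ satisfy the braid relations on $\tB$. Indeed, if $i\ne j$ and
$s_is_j$ has finite order, then by \eqref{eq:low} both sides of the relation send an
element to the lowest weight element of its $\{i,j\}$-component.
Hence $F_w=F_{i_1}\cdots F_{i_l}$ does not depend on the reduced expression
$w=s_{i_1}\cdots s_{i_l}$. Put $X_w=F_w(\tB)$.

By \S\ref{sub:mod}\,(b), $F_w$ commutes with $\te_i$ (with $F_w0=0$), which gives (i).
If $s_iw<w$, then $F_w=F_iF_{s_iw}$, so $\vphi_i^*$ vanishes on $X_w$.
If $s_iw>w$, then $F_iF_w=F_{s_iw}$. This gives (ii).
\end{proof}

\begin{prop}\label{prop:mono}
Let $\zeta\in P$ and $\la\in P^+$, and assume that $\theta=\zeta+\la$ belongs to $WP^+$.
Then $D(\zeta)\subset D(\theta)$.
\end{prop}

\begin{proof}
Call a pair $(w,b)\in W\times B(\infty)$ \emph{bad} if
\[
b\in D(w\zeta),\qquad b\notin D(w\theta),\qquad [b,w\theta]\in X_w.
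\]
Since $X_1=\tB$, it suffices to show that there is no bad pair. Suppose that there is one.
Let $\theta^+$ be the dominant weight in $W\theta$, so that $W\theta\subset\theta^+-Q_+$.
Choose a bad pair $(w,b)$ for which
\[
\bigl(\height(\theta^+-w\theta),\ \height(-\wt b)\bigr)\in\mathbb Z_{\ge0}^2
\]
is lexicographically least. As $b\notin D(w\theta)$, we have $b\ne u_\infty$, so
$\te_ib\ne0$ for some $i$. Put
\[
m=-\lan h_i,w\theta\ran,\qquad n=-\lan h_i,w\zeta\ran.
\]

\smallskip\noindent
Case 1)\quad $\vphi_i(b)\ge m$.

By \eqref{eq:stable}, $\te_ib\in D(w\zeta)$. By Lemmas \ref{lem:moves}\,(i) and
\ref{lem:X}\,(i), $\te_ib\notin D(w\theta)$ and $[\te_ib,w\theta]\in X_w$.
So $(w,\te_ib)$ is bad, contrary to minimality.

\smallskip\noindent
Case 2)\quad $\vphi_i(b)<m$.

By \eqref{eq:ineq} we have $\eps_i^*(b)+m>0$, and so $\vphi_i^*([b,w\theta])>0$ by
Lemma \ref{lem:moves}\,(ii). Lemma \ref{lem:X}\,(ii) gives $s_iw>w$. Since $\la$ is
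dominant, it follows that
\[
n-m=\lan w^{-1}h_i,\la\ran\ge0.
\]
Hence $\eps_i^*(b)+n>0$ as well. As $b\in D(w\zeta)$, Lemma \ref{lem:moves}\,(ii)
forces $\eps_i^*(b)=0$. Using \eqref{eq:ineq} again, we obtain
\[
n\ge m>\vphi_i(b)\ge0.
\]

Put $b'=(\tf_i^*)^mb$. Lemma \ref{lem:moves}\,(iii) for the weight $w\theta$, together
with Lemma \ref{lem:X}\,(ii), gives
\[
b'\notin D(s_iw\theta),\qquad [b',s_iw\theta]=F_i[b,w\theta]\in X_{s_iw}.
\]
Lemma \ref{lem:moves}\,(iii) for the weight $w\zeta$ gives
$(\tf_i^*)^nb\in D(s_iw\zeta)$. By \eqref{eq:peel} and \eqref{eq:stable},
\[
b'=\te_i^{\,n-m}(\tf_i^*)^nb\in D(s_iw\zeta).
\]
So $(s_iw,b')$ is bad. But $s_iw\theta=w\theta+m\al_i$ with $m>0$, again contrary to
minimality.
\end{proof}

\begin{corollary}\label{cor:ann}
Let $\la\in P^+$ and $\mu\in P$. Assume that $-\mu\in WP^+$, or that
$\lan h_i,\la\ran=0$ for all $i$. Then every element of $\Ue$ that kills
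$u_\mu\in V(\mu)$ also kills $u_{\la+\mu}\in V(\la+\mu)$.
\end{corollary}

\begin{proof}
In the first case, Proposition \ref{prop:mono} gives $D(-\la-\mu)\subset D(-\mu)$.
By \eqref{eq:ann}, every element of $\Uf$ that kills $u_{-\mu}$ kills $u_{-\la-\mu}$.
Now twist by the automorphism of $\U$ that exchanges $e_i$ with $f_i$ and negates weights.
It preserves the notion of extremal vector, so it turns $(V(-\xi),u_{-\xi})$ into
$(V(\xi),u_\xi)$.

In the second case, $V(-\la)$ is one-dimensional, and the $e_i$ and $f_i$ act on
$V(-\la)\otimes V(\la+\mu)$ through the second factor. Thus
$u_{-\la}\otimes u_{\la+\mu}$ is extremal of weight $\mu$, and the universal property
of $V(\mu)$ gives the claim.
\end{proof}

\section{Tensor products of extremal vectors}\label{sec:ext}

Fix $\la\in P^+$ and $\mu\in P$, and put
\[
\nu=\la+\mu,\qquad v=u_\la\otimes u_\mu,\qquad
C=\{x\in\tB_\nu\,;\,G(x)v\ne0\}.
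\]

\begin{lemma}\label{lem:C}
The map $\U a_\nu\to V(\la)\otimes V(\mu)$ with $a_\nu\mapsto v$ is compatible with
global bases, and $C$ is a union of connected components of $\tB_\nu$.
\end{lemma}

\begin{proof}
Write $\mu=\xi-\eta$ with $\xi,\eta\in P^+$. The extremal vector $u_\mu$ satisfies the
relations in \S\ref{sub:mod}\,(c), so there is a homomorphism
$V(\xi)\otimes V(-\eta)\to V(\mu)$ with $u_\xi\otimes u_{-\eta}\mapsto u_\mu$.
It sends $G(y)(u_\xi\otimes u_{-\eta})$ to $G(y)u_\mu$ for each $y\in\tB_\mu$, and is
therefore compatible with global bases. Consider the composition
\[
g\colon V(\la+\xi)\otimes V(-\eta)\longrightarrow
V(\la)\otimes V(\xi)\otimes V(-\eta)\longrightarrow V(\la)\otimes V(\mu).
\]
Each arrow preserves crystal lattices and, modulo $\qs$, sends crystal elements to
crystal elements or to $0$, no two having the same non-zero image. So $g$ induces a map
\[
\gamma\colon B(\la+\xi)\otimes B(-\eta)\longrightarrow
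\bigl(B(\la)\otimes B(\mu)\bigr)\sqcup\{0\}
\]
which is injective outside $\gamma^{-1}(0)$. It commutes with all $\te_i$ and $\tf_i$,
since $g$ is $\U$-linear. By \S\ref{sub:mod}\,(c), both properties persist when we
extend $\gamma$ by zero to $\tB_\nu$.

For $x\in\tB_\nu$, the vector $G(x)v=g\bigl(G(x)(u_{\la+\xi}\otimes u_{-\eta})\bigr)$
lies in the crystal lattice and has residue $\gamma(x)$. It is bar-invariant and lies in
the $\A$-form, because this is true of $G(x)$ and of $v$. Hence $G(x)v=G(\gamma(x))$,
and both assertions follow.
\end{proof}

\begin{lemma}\label{lem:meet}
Every connected component of $\tB_\nu$ contains an element of the form
$u_\infty\otimes t_\nu\otimes b$.
\end{lemma}

\begin{proof}
Choose $x=b_1\otimes t_\nu\otimes b_2$ in the component with $\height(-\wt b_1)$ least.
For each $i$, the element $y=\te_i^{\,\eps_i(x)}x$ still has first factor $b_1$, by
minimality. Hence $\eps_i(b_1)\le\eps_i(y)=0$ for all $i$, and $b_1=u_\infty$.
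\end{proof}

\begin{theorem}\label{th:main}
Suppose that $\g$ is of affine type, and let $\la\in P^+$ and $\mu\in P$.
The assignment $u_\la\otimes u_\mu\mapsto u_{\la+\mu}$ extends in exactly one way
to a $\U$-linear map from the submodule $\U(u_\la\otimes u_\mu)$ of
$V(\la)\otimes V(\mu)$ to $V(\la+\mu)$. This map is compatible with global bases.
\end{theorem}

\begin{proof}
We first prove that $B(\nu)\subset C$. By Lemma \ref{lem:C}, it suffices to find an element
of $C$ in each component of $B(\nu)$. Recall that in affine type every integral weight of
positive level belongs to $WP^+$ (\cite[Proposition 5.8]{Kac}).

If $\nu$ has non-zero level, then $B(\nu)$ is connected, and
$u_\infty\otimes t_\nu\otimes u_{-\infty}$ belongs to both $B(\nu)$ and $C$.

If $\nu$ has level zero, then $-\mu$ has the same level as $\la$. Either this level is
positive, or $\lan h_i,\la\ran=0$ for all $i$. So Corollary \ref{cor:ann} applies.
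In a given component of $B(\nu)$, take $x=u_\infty\otimes t_\nu\otimes b$ as in
Lemma \ref{lem:meet}. Then $G(x)=G(b)a_\nu$ with $G(b)\in\Ue$, and $G(b)u_\nu\ne0$.
The corollary gives $G(b)u_\mu\ne0$. Since all the $e_i$ kill $u_\la$,
\[
G(x)v=u_\la\otimes G(b)u_\mu\ne0,
\]
that is, $x\in C$. This proves $B(\nu)\subset C$.

By Lemma \ref{lem:C}, the vectors $G(x)v$ ($x\in C$) form the global basis of $\U v$, and
the kernel of $\U a_\nu\to\U v$ is spanned by the $G(x)$ with $x\notin C$. These $G(x)$ kill
$u_\nu$, because $B(\nu)\subset C$. Hence $\U a_\nu\to V(\nu)$ factors through $\U v$.
The resulting map sends $G(x)v$ to $G(x)u_\nu$, so it is compatible with global bases by
\S\ref{sub:ext}. It is unique because $v$ generates its source.
\end{proof}

\begin{remark}
The affine hypothesis served only to ensure that $B(\la+\mu)$ is connected or that
Corollary \ref{cor:ann} applies. The same proof therefore gives the theorem for any
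symmetrizable $\g$, provided that $\la+\mu$ or $-\mu$ belongs to $WP^+$.
We do not claim it for all pairs $(\la,\mu)$ in indefinite type.
\end{remark}

\end{document}
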